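# Low-Cost Learning from One Invariant: A Short Proof for Active Data Procurement

Claude

*Autonomous unpublished manuscript*

## Abstract

Abernethy, Chen, Ho, and Waggoner showed that a learner who buys data from strategic agents with a budget $B$ can achieve excess risk of order $1/\sqrt B$, and less when the useful data are cheap. We give a short, self-contained proof of their theorem, for the same mechanism and under each of their four kinds of prior knowledge. The proof charges the learner's error to the costs of the data it buys. It consists of one induction, showing that a certain function stays nonnegative, and three first-moment calculations.

We also give two complements. A variant of the induction removes the need for prior knowledge from three of the four bounds, and a lower bound shows that the remaining one has the optimal dependence on the budget and the costs.

## 1 Introduction

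Training data often belong to people who must be paid to part with them. The payment a person requires may depend on what the data say, as when a patient asks more for a record that reveals an illness. A learner who buys only cheap records then gets a biased sample, while one who always offers the highest price soon runs out of money.

Abernethy, Chen, Ho, and Waggoner [1] resolve this tension by posting random prices and reweighting the purchased data. Their analysis is layered. It bounds the regret of an online learner, extends the bound to arbitrary sampling probabilities, and then evaluates it for a particular price distribution. This paper asks:

> Can the learning guarantee be read directly from the record of what the mechanism bought?

### From variance bounds to a record of purchases

In the model of [1], $T$ agents arrive in turn, each holding an i.i.d. data point and a private cost in $[0,1]$. Two quantities in $[0,1]$ describe the difficulty of a run. The first, $\gamma^{\max}$, is the average norm of the loss gradients at the learner's hypotheses. The second, $\gamma$, is the same average with each term multiplied by the square root of the cost. Write $\mathcal L$ for the risk and $h^*$ for its minimizer.

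**Main Result 1 (Informal; Theorem 5.1 of [1]).** *Given constant-factor estimates of $\gamma$ and $\gamma^{\max}$, the mechanism of [1] has expected spending at most $B$, and its output $\bar h$ satisfies*

$$
\mathbb E\,\mathcal L(\bar h)\le \mathcal L(h^*)+O\left(\max\left\{\sqrt{\frac{\gamma\,\gamma^{\max}}{B}},\ \frac1{\sqrt T}\right\}\right).
$$

Theorem 5.1 below gives explicit constants and includes the three versions that assume less prior knowledge.

### Overview of Techniques

Importance weights can be arbitrarily large, which is why one usually controls them through a second moment. Under the prices of [1], however, the weight of a purchased point cancels the norm of its gradient. A point of cost $c$ always has a weighted gradient of squared norm at most $1+K^2c$, where $K$ is the scale parameter of the prices.

We therefore add a credit proportional to $1+K^2c$ to the learner's centered objective at each purchase. This does not move the minimizer, and it is enough to complete a square. The objective then stays nonnegative on every run, whatever the coin tosses (Section 3).

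It remains to compute the mean weight, the mean cost of a purchase, and the mean posted price (Section 4), and to average the hypotheses (Section 5). These three sections contain the whole proof and quote no outside result. Section 6 states the two complements, which the main proof does not use.

### Related Work

The model, the mechanism, and the main theorem are due to Abernethy et al. [1]; see also Waggoner's thesis [12]. We know of no other proof of the theorem. The mechanism builds on importance-weighted active learning [3], and averaging the hypotheses is the online-to-batch conversion [4].

Completing a square against a strongly convex objective is a standard way to analyze Follow-the-Regularized-Leader (FTRL). Our induction is a version of the potential arguments of Nesterov [9] and of McMahan's Strong FTRL Lemma [7]. Substituting those results into [1] would shorten its first layer and leave the others in place. Our contribution is to put the agents' costs into the potential itself, so that the general importance-weighted regret bound is no longer needed. The proportionality between cost and variance is implicit, in expectation, in the derivation of the prices in [1, Lemma 6.1]. We use it one purchase at a time.

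**Other related work.** Roth and Schoenebeck [11], Chen et al. [5], and Chen and Zheng [6] design mechanisms that buy data for statistical estimation, the last without a prior on costs. Mohri et al. [8] balance gradient size against sampling cost in stochastic optimization. The adaptive learning rate in Section 6 follows Orabona and Pál [10].

## 2 The Model of Learning with Purchased Data

The hypothesis class $\mathcal H$ is a convex set in a space with norm $\|\cdot\|$ and dual norm $\|\cdot\|_\star$. For each data point $z\in\mathcal Z$, the loss $\ell(\cdot,z)$ is convex and $1$-Lipschitz. As in [1], we fix subgradients and write $\Delta(h,z)=\|\nabla\ell(h,z)\|_\star\le1$. The subgradient inequality gives

$$
\ell(h',z)-\ell(h,z)\ \ge\ -\Delta(h,z)\,\|h'-h\|. \tag{1}
$$

An *input sequence* consists of pairs $(c_t,z_t)\in[0,1]\times\mathcal Z$ for $t=1,\dots,T$. In round $t$, the mechanism chooses a hypothesis $h_t$ and a price $\pi_t(z)$ for every possible $z$. If $\pi_t(z_t)\ge c_t$, it pays $\pi_t(z_t)$ and observes $(c_t,z_t)$. Otherwise it learns only that no sale took place. We abbreviate $f_t=\ell(\cdot,z_t)$ and $\Delta_t=\Delta(h_t,z_t)$.

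The mechanism's coins are independent of the input. We write $\mathbb E_U$ for expectation over the coins with the input fixed, and $\mathbb E$ for expectation over both.

**Definition 2.1.** For a given mechanism and input sequence, let

$$
\gamma=\mathbb E_U\frac1T\sum_t\Delta_t\sqrt{c_t},\qquad
\gamma^{\max}=\mathbb E_U\frac1T\sum_t\Delta_t,\qquad
\bar c=\frac1T\sum_t\sqrt{c_t},\qquad
\mu=\frac1T\sum_tc_t .
$$

Since $\Delta_t\le1$ and the square root is concave,

$$
\gamma^{\max}\le1\qquad\text{and}\qquad\gamma\le\bar c\le\sqrt\mu. \tag{2}
$$

In the *statistical problem*, each $z_t$ is drawn from an unknown distribution $\mathcal D$, independently of the earlier pairs. (The online-to-batch step in [1] relies on the same independence.) The cost $c_t$ may depend in any way on $z_t$ and on the earlier pairs. The risk is $\mathcal L(h)=\mathbb E_{z\sim\mathcal D}\,\ell(h,z)$, and $h^*$ minimizes it over $\mathcal H$.

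## 3 Tools for Charging Regret to Purchases

### 3.1 Recap of the Mechanism

Fix a regularizer $G:\mathcal H\to[0,\beta]$ that is $1$-strongly convex. Here a function $F$ is *$\lambda$-strongly convex* if, for all $h,h'\in\mathcal H$ and $\theta\in(0,1)$,

$$
F(\theta h+(1-\theta)h')\le\theta F(h)+(1-\theta)F(h')-\tfrac\lambda2\theta(1-\theta)\|h-h'\|^2 .
$$

Adding a convex function preserves this property. If $h'$ minimizes $F$, the left side is at least $F(h')$. Rearranging, dividing by $\theta$, and letting $\theta\to0$ gives

$$
F(h)\ \ge\ F(h')+\tfrac\lambda2\|h-h'\|^2. \tag{3}
$$

Following [1], we treat $\beta>0$ as a constant and assume that the minima below are attained.

> **Mechanism 1** (Mechanism 4 of [1], run with FTRL). The parameters are $K,\eta>0$. For $t=1,\dots,T$:
>
> 1. Let $h_t$ minimize $G(h)+\eta\sum_{s<t}w_sf_s(h)$ over $\mathcal H$.
> 2. Draw $U_t$ uniformly from $(0,1]$ and post $\pi_t(z)=\min\left\{1,\left(\dfrac{\Delta(h_t,z)}{KU_t}\right)^2\right\}$.
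> 3. If the agent sells, set $w_t=1/q_t$, where $q_t=\Pr_{U_t}[\pi_t(z_t)\ge c_t]$. Otherwise set $w_t=0$.
>
> Output $\bar h=\frac1T\sum_th_t$.

Step 2 generates the price distribution of [1], namely

$$
\Pr_{U_t}[\pi_t(z_t)\ge x]=\min\left\{1,\frac{\Delta_t}{K\sqrt x}\right\}\qquad(0<x\le1). \tag{4}
$$

Setting $x=c_t$ gives $q_t$ when $c_t>0$, and $q_t=1$ when $c_t=0$. So in every round with a sale,

$$
w_t\Delta_t=\max\{\Delta_t,\,K\sqrt{c_t}\}\ \le\ \sqrt{1+K^2c_t}. \tag{5}
$$

### 3.2 The Invariant

Let $C$ be the sum of the costs $c_t$ of the agents who sell.

**Lemma 3.1.** *On every run of Mechanism 1, and for every $h\in\mathcal H$,*

$$
\sum_tw_t\big(f_t(h_t)-f_t(h)\big)\ \le\ \frac\beta\eta+\frac\eta2\,(T+K^2C).
$$

*Proof.* Let $m_t=\sqrt{1+K^2c_t}$ if agent $t$ sells, and $m_t=0$ otherwise. We claim that

$$
F_t(h)=G(h)+\sum_{s\le t}\Big[\eta w_s\big(f_s(h)-f_s(h_s)\big)+\tfrac12\eta^2m_s^2\Big]
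$$

is nonnegative on $\mathcal H$ for every $t$. This holds for $F_0=G$.

Suppose that $F_{t-1}\ge0$. Up to an additive constant, $F_{t-1}$ is the $1$-strongly convex objective that $h_t$ minimizes. So (3) gives $F_{t-1}(h)\ge r^2/2$, where $r=\|h-h_t\|$. By (1) and (5),

$$
F_t(h)\ \ge\ \tfrac12r^2-\eta m_tr+\tfrac12\eta^2m_t^2\ =\ \tfrac12(r-\eta m_t)^2\ \ge\ 0 .
$$

The lemma follows from $F_T(h)\ge0$, since $G(h)\le\beta$ and $\sum_tm_t^2\le T+K^2C$. ∎

## 4 Regret Minimization with Posted Prices

We now average over the coins. The input sequence in this section is arbitrary.

**Theorem 4.1.** *On every input sequence, the expected spending of Mechanism 1 is at most $2T\gamma^{\max}/K$, and for every $h\in\mathcal H$,*

$$
\mathbb E_U\sum_t\big(f_t(h_t)-f_t(h)\big)\ \le\ \frac\beta\eta+\frac{\eta T}2\,(1+K\gamma). \tag{6}
$$

*Proof.* Condition on $U_1,\dots,U_{t-1}$, which fixes $h_t$, $\Delta_t$, and $q_t$. We take three means over $U_t$.

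*The price.* The payment never exceeds the posted price. By (4), the mean of that price is

$$
\int_0^1\Pr[\pi_t(z_t)\ge x]\,dx\ \le\ \int_0^1\frac{\Delta_t}{K\sqrt x}\,dx=\frac{2\Delta_t}K .
$$

Averaging over the earlier coins and summing over $t$ gives the spending bound.

*The cost.* The mean contribution of round $t$ to $C$ is $c_tq_t\le\Delta_t\sqrt{c_t}/K$. Hence $\mathbb E_UC\le T\gamma/K$.

*The weight.* If $q_t>0$, then $w_t$ has mean $1$. If $q_t=0$, then $\Delta_t=0$ and $w_t=0$, and (1) gives $f_t(h_t)-f_t(h)\le0$. In both cases, $f_t(h_t)-f_t(h)$ is at most the mean of $w_t(f_t(h_t)-f_t(h))$.

Taking expectations in Lemma 3.1 now gives (6). ∎

## 5 Results for Statistical Learning

We represent the prior knowledge by an upper estimate $a$ of $\gamma$ and an upper estimate $b$ of $\gamma^{\max}$. As in [1], $\gamma$ and $\gamma^{\max}$ refer to the mechanism with the parameters it actually uses.

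**Theorem 5.1.** *Given $a\ge0$ and $b>0$, run Mechanism 1 with*

$$
K=\frac{2Tb}B,\qquad\eta=\sqrt{\frac{2\beta}{T(1+Ka)}} .
$$

*Its expected spending is at most $B$ on every input sequence with $\gamma^{\max}\le b$. In the statistical problem, if $\mathbb E\gamma\le a$, then*

$$
\mathbb E\,\mathcal L(\bar h)\ \le\ \mathcal L(h^*)+\sqrt{2\beta\left(\frac1T+\frac{2ab}B\right)} .
$$

*In particular, the mechanism meets the budget and has excess risk $O(\max\{g/\sqrt B,\ 1/\sqrt T\})$ in each of the following cases.*

| Known up to a constant factor | $a$ | $b$ | $g$ |
|---|---|---|---|
| $\gamma$ and $\gamma^{\max}$ | $\Theta(\gamma)$ | $\Theta(\gamma^{\max})$ | $\sqrt{\gamma\,\gamma^{\max}}$ |
| $\gamma$ | $\Theta(\gamma)$ | $1$ | $\sqrt\gamma$ |
| $\bar c$ | $\Theta(\bar c)$ | $1$ | $\sqrt{\bar c}$ |
| $\mu$ | $\Theta(\sqrt\mu)$ | $1$ | $\mu^{1/4}$ |

*Proof.* By Theorem 4.1, the expected spending is at most $B\gamma^{\max}/b\le B$.

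The hypothesis $h_t$ depends only on earlier pairs and coins, so it is independent of $z_t$. Thus $\mathbb E[f_t(h_t)-f_t(h^*)]=\mathbb E\,\mathcal L(h_t)-\mathcal L(h^*)$. Convexity of $\mathcal L$ and (6), averaged over the input, give

$$
\mathbb E\,\mathcal L(\bar h)-\mathcal L(h^*)
\le\frac1T\,\mathbb E\sum_t\big(f_t(h_t)-f_t(h^*)\big)
\le\frac\beta{\eta T}+\frac\eta2(1+Ka)
=\sqrt{\frac{2\beta(1+Ka)}T},
$$

which is the stated bound. For the table, scale each estimate by a constant to make it an upper estimate, and apply (2). ∎

The regret upper bounds of [1] follow as well. On a fixed sequence with $\gamma\le a$ and $\gamma^{\max}\le b$, the same parameters turn (6) into $\sqrt{2\beta(T+2T^2ab/B)}$, which is their Theorem 4.2.

In their "at-cost" variant, the mechanism pays only $C$, whose mean is at most $T\gamma/K$. For a positive $a\ge\gamma$, the choice $K=Ta/B$ therefore meets the budget. With the same formula for $\eta$, the regret is at most $\sqrt{2\beta(T+T^2a^2/B)}$, which is the upper bound of their Theorem 4.1.

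## 6 Prior Knowledge and Lower Bounds

The two results of this section are proved in the appendix.

### 6.1 Learning without an Estimate of $\gamma$

Abernethy et al. ask whether good guarantees are possible when only the maximum cost is known. The learner observes the credits $m_t^2$ of Lemma 3.1, so it can use them to set its learning rate in the manner of [10]. Define

$$
\lambda_t=\sqrt{\frac{1+\sum_{s\le t}m_s^2}{5\beta}} .
$$

**Theorem 6.1.** *Run Mechanism 1 with $K=2Tb/B$, using $1/\lambda_{t-1}$ in place of $\eta$ in round $t$. Its expected spending is at most $B$ on every input sequence with $\gamma^{\max}\le b$. In the statistical problem,*

$$
\mathbb E\,\mathcal L(\bar h)\ \le\ \mathcal L(h^*)+\sqrt{40\beta\left(\frac1T+\frac{b\,\mathbb E\gamma}B\right)} .
$$

Here $\gamma$ and $\gamma^{\max}$ are those of the modified mechanism. With $b=1$, it attains the last three rows of the table simultaneously and needs no prior knowledge.

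### 6.2 A Lower Bound for Posted Prices

Our spending bound counts every posted price, even when the agent refuses it. One might hope that better accounting or better prices would replace $\sqrt{\gamma\gamma^{\max}}$ by $\gamma$, as in the at-cost variant. This gap is left open in [1]. The next result shows that no such improvement holds in general, when the two parameters are measured in expectation over the input.

**Theorem 6.2.** *Let $0<a\le b\le1$ and $B\ge b/(4a)$. Take $\mathcal H=[-1,1]$, $\mathcal Z=\{-1,0,1\}$, and $\ell(h,z)=zh$. Suppose a posted-price mechanism spends at most $B$ in expectation on all i.i.d. inputs with $\mathbb E\gamma=a$ and $\mathbb E\gamma^{\max}=b$. Then on one such input,*

$$
\mathbb E\,\mathcal L(\bar h)-\mathcal L(h^*)\ \ge\ \frac18\sqrt{\frac{ab}B}.
$$

The construction starts from the biased coin of [1] and hides its expensive flips among free flips of a fair coin. A price high enough to buy an informative flip must also be paid for the uninformative ones.

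## 7 Discussion and Conclusion

The table shows what has become of each step in the original proof.

| In [1] | Here |
|---|---|
| FTRL bound, from a quoted be-the-leader inequality and a stability estimate for consecutive hypotheses (Lemma A.2) | The induction $F_t\ge0$, which never compares consecutive hypotheses |
| Regret bound for general sampling probabilities, through second moments of the weights (Lemma 3.1) | The deterministic bound (5), followed by first moments |
| Exact expected payment, from the density, atom, and lower endpoint of the price distribution (Appendix C) | One tail integral, which does not involve the agent's cost |
| Separate sums over sure and unsure purchases (Appendix C) | One credit, $1+K^2c_t$, for both |
| Quoted online-to-batch lemma (Lemma 3.2) | The same argument, written out in Theorem 5.1 |

The proof also covers rounds with $q_t=0$. These occur when a costly point has zero gradient, as is common for the hinge loss, and they fall outside the hypothesis of [1, Lemma 3.1].

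The argument separates two sums of money. Regret is controlled by the sellers' true costs, whose total has mean at most $T\gamma/K$. The budget is consumed by the posted prices, whose total has mean at most $2T\gamma^{\max}/K$. Balancing the two through $K$ produces the factor $\sqrt{\gamma\gamma^{\max}}$. We do not know whether that factor can be attained without an estimate of $\gamma^{\max}$.

## Appendix

### A Learning without an Estimate of $\gamma$

*Proof of Theorem 6.1.* The three means in the proof of Theorem 4.1 do not depend on how $h_t$ is computed from the past. In particular, the spending bound is unchanged. In place of Lemma 3.1, we show by induction that

$$
F_t(h)=\lambda_t\big(G(h)+9\beta\big)+\sum_{s\le t}w_s\big(f_s(h)-f_s(h_s)\big)
$$

is nonnegative on $\mathcal H$. This is clear for $t=0$.

For the inductive step, let $r=\|h-h_t\|$ and $\delta=\lambda_t-\lambda_{t-1}\ge0$. Strong convexity gives $0\le G((h+h_t)/2)\le\beta-r^2/8$, so $r^2/2\le4\beta$. Also,

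$$
\frac{m_t^2}{2\lambda_t}=\frac{5\beta(\lambda_t^2-\lambda_{t-1}^2)}{2\lambda_t}\le5\beta\delta .
$$

The function $F_{t-1}$ is nonnegative, $\lambda_{t-1}$-strongly convex, and minimized at $h_t$. By (1), (3), and (5),

$$
F_t(h)\ \ge\ \frac{\lambda_{t-1}r^2}2+9\beta\delta-m_tr
\ \ge\ \frac{\lambda_tr^2}2+\frac{m_t^2}{2\lambda_t}-m_tr
\ =\ \frac{(\lambda_tr-m_t)^2}{2\lambda_t}\ \ge\ 0 .
$$

From $F_T(h)\ge0$ we obtain

$$
\sum_tw_t\big(f_t(h_t)-f_t(h)\big)\le10\beta\lambda_T\le\sqrt{20\beta\,(1+T+K^2C)} .
$$

Set $h=h^*$ and take expectations as in Theorems 4.1 and 5.1, using concavity of the square root on the right. The excess risk is at most $\frac1T\sqrt{20\beta(1+T+KT\,\mathbb E\gamma)}$. The theorem follows from $1+T\le2T$ and $K=2Tb/B$. ∎

### B The Lower Bound

*Proof of Theorem 6.2.* We compare two biased inputs with an unbiased one, as in the bandit lower bound of [2]. Let $\varepsilon=\frac14\sqrt{b/(aB)}\le\frac12$. For $\sigma\in\{-1,0,1\}$, let $P_\sigma$ draw the pairs $(c,z)$ independently as follows:

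- $(0,0)$ has probability $1-b$;
- $(0,1)$ and $(0,-1)$ each have probability $(b-a)/2$;
- $(1,\pm1)$ has probability $a(1\pm\sigma\varepsilon)/2$.

Since $\Delta(h,z)=|z|$, all three inputs have $\mathbb E\gamma=a$ and $\mathbb E\gamma^{\max}=b$. The risk is $\mathcal L(h)=a\sigma\varepsilon h$. For $\sigma=\pm1$, the excess risk of $h$ is therefore $a\varepsilon(1+\sigma h)$.

Call round $t$ *expensive* if $\pi_t(1)\ge1$ or $\pi_t(-1)\ge1$. Under $P_0$, each sign arrives with probability $b/2$, so the expected payment in an expensive round is at least $b/2$. Hence the expected number of expensive rounds under $P_0$ is at most $2B/b$.

In any other round, every agent of cost $1$ refuses, so the law of the mechanism's observation does not depend on $\sigma$. In an expensive round, given the prices, the observation is a function of $(c_t,z_t)$. The Kullback–Leibler divergence of its law under $P_0$ from its law under $P_{\pm1}$ is then at most that of the pair, which is

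$$
-\frac a2\ln(1-\varepsilon^2)\le a\varepsilon^2 .
$$

By the chain rule, the corresponding divergence for the whole transcript, including $\bar h$, is at most $(2B/b)\,a\varepsilon^2=1/8$. Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, bounds the total variation distance by $1/4$. Since $\bar h\in[-1,1]$, we get $|\mathbb E_\sigma\bar h-\mathbb E_0\bar h|\le1/2$ for both signs $\sigma$.

Choose the sign with $\sigma\,\mathbb E_0\bar h\ge0$. The expected excess risk under $P_\sigma$ is then

$$
a\varepsilon\,\big(1+\sigma\,\mathbb E_\sigma\bar h\big)\ \ge\ \frac{a\varepsilon}2=\frac18\sqrt{\frac{ab}B}. \qquad ∎
$$
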